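\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A distal expansion of Hrushovski's free fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free fusion of two algebraically closed fields of characteristic zero has a distal expansion. Both fields are defined in an o-minimal field equipped with four generic derivations. The method also applies to Zilber's field with a generic function, and hence to the complex field with a Liouville function. Finally, Poizat's bicoloured field has a distal expansion, as well as a stable expansion which is one-based relative to the pure field.
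\end{abstract}

\tableofcontents

\section{Introduction}

We are interested in stable theories obtained from distal ones by forgetting structure. Say that a complete theory \emph{has a distal expansion} if one of its models is a reduct of a distal structure. Its definable relations then satisfy strong regularity properties \cite{CS18}. Let us look at a few fields.

The complex field has a distal expansion: write $\mathbb C=\R^2$ and use o-minimality. Differentially closed fields of characteristic zero are treated in the same way, starting from a real closed field with a generic derivation (see \cite{ACGZ}). An infinite field of positive characteristic has no distal expansion \cite{CS18}.

Take now a set carrying two structures of algebraically closed field of characteristic zero, as unrelated as possible. This is the free fusion of Hrushovski \cite{Hr}, an $\omega$-stable theory. One could try to choose a real form for each field separately. However, for generic $a_j,b_l$, the sums $a_j+b_l$ in the first field are algebraically independent in the second. A generic real form of the second field would order them arbitrarily, and the independence property would appear. So the expansion has to tie the two fields closely together, in a way that the reduct cannot detect.

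We tie them by an analytic diffeomorphism $g$ of the plane. A generic $g$ satisfies the required transcendence inequality, but its graph has no reason to meet all the varieties that it should. We repair this by composing $g$ with an involution defined from derivations.

The problem of finding distal expansions of Hrushovski's constructions is raised by Chernikov and Starchenko in \cite[Section 6]{CS26}. They state it for the collapsed ab initio construction. They also ask whether constructions which are CM-trivial relative to a base theory have relatively one-based expansions. We solve the first problem for three constructions over fields, for none of which we know of an earlier solution, and we answer the second question for one of them. All three are uncollapsed. We do not know whether the strongly minimal fusion has a distal expansion.

\subsubsection*{A word about derivations}

A generic derivation can be prescribed freely on any independent tuple. It can thus be used as a pointer from the entries of that tuple to arbitrary targets. Pointers preserve distality, since every formula remains an o-minimal formula in the iterated derivatives of its variables. They cost a bounded number of differentiations, which will not affect our transcendence estimates.

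To define a bijection we need pointers in both directions, and hence two independent tuples. These will come from two transcendence bases chosen as far apart as possible.

\subsubsection*{Organization of the paper and main results}

Section 2 describes the distal theory in which we work. Section 3 constructs $g$ and proves the transcendence inequalities. In Section 4 we solve as many equations as we can with $g$ alone. Section 5 solves the remaining ones and proves the main theorem.

\begin{thm}\label{main}
The free fusion of two algebraically closed fields of characteristic zero has a distal expansion.
\end{thm}

By the result of \cite{CS18} quoted above, the hypothesis on the characteristics is necessary. Section 6 treats two other theories.

\begin{thm}\label{function}
The theory of a field of characteristic zero with a generic function has a distal expansion. So does the theory of $(\mathbb C,+,\cdot,H)$ when $H$ is a Liouville function.
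\end{thm}

\begin{thm}\label{black}
Poizat's bicoloured field of characteristic zero has a distal expansion. It also has a stable expansion which is one-based relative to the theory of algebraically closed fields.
\end{thm}

The strong Erd\H os--Hajnal property holds in distal structures \cite{CS18}, and passes to reducts and to elementarily equivalent structures. This gives the following.

\begin{cor}
For every formula $\phi(x;y)$ of one of these theories there is $\epsilon>0$ with the following property. Any two finite sets $A,B$ of tuples have subsets $A',B'$ with $|A'|\geq\epsilon|A|$ and $|B'|\geq\epsilon|B|$ such that $\phi$ has constant truth value on $A'\times B'$.
\end{cor}

Several ingredients come from earlier work. Derivations compatible with an o-minimal structure are due to Fornasiero and Kaplan \cite{FK}, and Section 2 adapts their arguments to derivations that need not commute. For algebraically bounded fields, such derivations are studied in \cite{FT}. Transcendence of the jets of a generic function appears in Le Gal's work \cite{LG}, and Corollary \ref{ax} is modelled on Ax's theorem \cite{Ax}. The use of transversals to simplify a predimension goes back to Evans \cite{Ev}, who obtained the uncollapsed ab initio construction as a reduct of a trivial stable theory.

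\subsection{Preliminaries}

All fields have characteristic zero. We write $\td$ for transcendence degree, taken over $\Q$ when no base is indicated.

\subsubsection*{Distality}

We only need the following two results of Simon.

\begin{fact}[{\cite[Lemma 2.7 and Corollary 2.30]{Si}}]\label{distal}
An NIP theory is distal if and only if the following holds. Whenever $I_1,I_2$ are infinite sequences without endpoints, $I_1+b+I_2$ is indiscernible and $I_1+I_2$ is indiscernible over a set $A$, the sequence $I_1+b+I_2$ is indiscernible over $A$. O-minimal theories are distal.
\end{fact}

\subsubsection*{The three theories}

Let $K$ be an algebraically closed field. A tuple in an extension of $K$ is \emph{free} over $K$ if its entries are pairwise distinct and lie outside $K$. A tuple of pairs $p=(x_j,y_j)_{j\leq n}$ is \emph{rotund} over $K$ if $\td(x_S,y_S/K)\geq|S|$ for all $S\subseteq\{1,\ldots,n\}$.

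A function $f:K\to K$ \emph{meets} $p$ if every non-empty Zariski open subset of the locus of $p$ over $K$ contains a point $(a_j,f(a_j))_{j\leq n}$. It has the \emph{Schanuel property} if
\[\td(a_1,\ldots,a_n,f(a_1),\ldots,f(a_n))\geq n\]
for all distinct $a_1,\ldots,a_n\in K$.

We use the known axiomatizations in the following form. Some sources list only part of the existential schemes below, which makes no difference since we will verify them in full.

\begin{fact}[\cite{Hr,HH}]\label{axfusion}
A set $K$ with two structures of algebraically closed field is a model of the free fusion if it satisfies the following.
\begin{enumerate}
\item For every finite $A\subseteq K$, we have $\td_1(A)+\td_2(A)\geq|A|$.
\item Let $V_1,V_2\subseteq K^n$ be irreducible varieties for the first and the second structure respectively, with generic points free over $K$. Assume that $\dim\pi_SV_1+\dim\pi_SV_2\geq|S|$ for every coordinate projection $\pi_S$. Then every non-empty Zariski open subset of $V_1$ intersects every non-empty Zariski open subset of $V_2$.
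\end{enumerate}
\end{fact}

\begin{fact}[\cite{Zi,Wi,Ko}]\label{axfunction}
Let $K$ be algebraically closed. Assume that $H:K\to K$ has the Schanuel property and meets every rotund $(x_j,y_j)_{j\leq n}$ such that $(x_j)_{j\leq n}$ is free over $K$. Then $(K,H)$ is a model of the theory of a generic function. If $H(0)$ is reset to $0$, the resulting structure is elementarily equivalent to the complex field with a Liouville function.
\end{fact}

\begin{fact}[\cite{Po}]\label{axblack}
An algebraically closed field $K$ with a subset $P$ is a model of the theory of the bicoloured field if it satisfies the following.
\begin{enumerate}
\item For every finite $A\subseteq P$, we have $2\td(A)\geq|A|$.
\item If $(x_j)_{j\leq n}$ is free over $K$ and $2\td(x_S/K)\geq|S|$ for all $S$, then the points of $P^n$ are Zariski dense in its locus over $K$.
\end{enumerate}
\end{fact}

\subsubsection*{The o-minimal base}

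Let $T$ be the theory of $\R_{\rm an}$, in a language $L$ with a symbol for each $\emptyset$-definable function. It is o-minimal, it eliminates quantifiers, and substructures of its models are elementary. We write $M\gen u$ for $\dcl(Mu)$. The words \emph{independent} and \emph{basis}, when unqualified, refer to $\dcl$.

For $M\models T$ we identify the algebraically closed field $M[\ii]$ with $M^2$. The \emph{real coordinates} of a tuple are the real and imaginary parts of its entries. Conjugation is an automorphism. So if $z$ is algebraic over $M[\ii](S)$, its real coordinates are algebraic over the field generated by $M$ and the real coordinates of $S$. Similarly, passing to real coordinates at most doubles transcendence degrees. We use this without further mention.

\section{Generic derivations}

A \emph{$T$-derivation} of $M\models T$ is a map $\delta:M\to M$ such that $\delta f(u)=\nabla f(u)\cdot\delta u$ for every $\emptyset$-definable $C^1$ function $f$ on an open set and every $u$ in its domain. It acts on $M[\ii]$ coordinatewise.

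\begin{fact}[{\cite[Section 2]{FK}}]\label{fk}
\begin{enumerate}
\item The $T$-derivations of $M$ are derivations and form an $M$-vector space. The kernel of each one is an elementary substructure.
\item If $u$ is a possibly infinite tuple, independent over $M$, then a $T$-derivation of $M$ has a unique extension to $M\gen u$ taking prescribed values on $u$.
\item For every $\emptyset$-definable function $f$ there is a $\emptyset$-definable $f^*$ such that $\delta f(u)=f^*(u,\delta u)$ for every $T$-derivation $\delta$.
\end{enumerate}
\end{fact}

Let $u$ be a finite tuple independent over $M$, and let $v\in M\gen u$. Write $v=\varphi(e,u)$, where $\varphi$ is $\emptyset$-definable and $e\in M$ is independent over $\emptyset$. Then $\varphi$ is $C^1$ on a $\emptyset$-definable neighborhood of $(e,u)$. So if $\delta$ is a $T$-derivation of an extension of $M\gen u$ and $\delta M\subseteq M$, then
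\begin{equation}\label{chain}
\delta v=\tau+\sum_l c_l\,\delta u_l,\qquad \tau,c_l\in M\gen u.
\end{equation}
Here $\tau=0$ if $\delta$ vanishes on $M$. The coefficients $c_l=\partial\varphi/\partial u_l(e,u)$ do not depend on $\delta$. If they are all zero, then $\varphi(e,\cdot)$ is constant near $u$, and $v\in M$.

Let $T^q$ be the theory of models of $T$ with $T$-derivations $\delta_1,\ldots,\delta_q$. No commutation is required. Let $T^q_*$ be obtained by adding the following scheme.
\begin{itemize}
\item[$(*)$] If $Y\subseteq M^n\times M^{qn}$ is $L(M)$-definable and its projection to $M^n$ has non-empty interior, then $(a,\delta_1a,\ldots,\delta_qa)\in Y$ for some $a\in M^n$.
\end{itemize}

\begin{prop}\label{qe}
Every model of $T^q$ embeds in a model of $T^q_*$, and the models of $T^q_*$ are existentially closed among models of $T^q$. The theory $T^q_*$ eliminates quantifiers and is distal.
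\end{prop}
\begin{proof}
Given $Y$ as in $(*)$, take $a$ in its projection, independent over $M$. There is $v\in M\gen a$ with $(a,v)\in Y$, and Fact \ref{fk} extends the derivations so that $(\delta_1a,\ldots,\delta_qa)=v$. Iterating gives the first statement.

Let now $A$ be a common substructure of $M_1\models T^q$ and $M_2\models T^q_*$. We show that a quantifier-free formula over $A$ with a solution in $M_1$ has one in $M_2$. This gives both existential closedness and quantifier elimination.

Using Fact \ref{fk}(3) and adding variables, we may assume that the formula is $\psi(z,\delta_1z,\ldots,\delta_qz)$ with $\psi\in L(A)$. Let $b\in M_1$ be a solution and $u\subseteq b$ a basis of $b$ over $A$. Write $b=\varphi(e,u)$ as above, with $e\in A$ and $\varphi$ of class $C^1$ on a $\emptyset$-definable open set $U\ni(e,u)$. Let $Y$ be the set of $(u',v_1,\ldots,v_q)$ such that $(e,u')\in U$ and
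\[\psi\big(\varphi(e,u'),\,d\varphi_{(e,u')}(\delta_1e,v_1),\ldots,d\varphi_{(e,u')}(\delta_qe,v_q)\big).\]
This set is $L(A)$-definable. Its projection contains $u$, so it has non-empty interior. If $u'\in M_2$ is given by $(*)$, then $\varphi(e,u')$ is a solution.

For a tuple $a$, let $\hat a$ be the tuple of all its iterated derivatives. Every formula $\phi(x;y)$ is equivalent to an $L$-formula in $\hat x,\hat y$. Hence $T^q_*$ is NIP, and a sequence $(a_t)$ is indiscernible over $A$ if and only if $(\hat a_t)$ is $L$-indiscernible over $\hat A$. The criterion of Fact \ref{distal} therefore passes from $T$ to $T^q_*$.
\end{proof}

If $M\models T^q_*$, the full structure induced on $M^2$ is also distal, by the same criterion. So it is enough to define our three structures on $M[\ii]$.

\section{A generic diffeomorphism}

\subsection{Construction}

For a smooth map $g:\R^2\to\R^2$, let $j^kg(z)$ list the partial derivatives of order at most $k$ of both components at $z$. It has $N_k=(k+1)(k+2)$ entries.

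\begin{prop}\label{generic}
There is an analytic bijection $g:\R^2\to\R^2$, definable in $\R_{\rm an}$, such that for every $M\models T$, every $k$ and all distinct $z_1,\ldots,z_m\in M^2$,
\[\td\big(z_1,\ldots,z_m,j^kg(z_1),\ldots,j^kg(z_m)\big)\geq mN_k.\]
\end{prop}
\begin{proof}
Let $\sigma:\R^2\to S^2\subseteq\R^3$ be the inverse of stereographic projection. Consider the Banach space of power series $f=\sum f_\mu X^\mu$ in three variables with coefficients in $\R^2$ and finite norm $\sum\|f_\mu\|2^{|\mu|}$. The map $g_f=\mathrm{id}+f\circ\sigma$ is analytic and definable in $\R_{\rm an}$. For $f$ in a small open ball around $0$, the map $f\circ\sigma$ is a contraction, so $g_f$ is a bijection.

Fix $m,k$, an algebraic set $Z\subseteq\R^{2m+mN_k}$ defined over $\Q$ of dimension less than $mN_k$, and a compact set $C$ of $m$-tuples of distinct points. The set of $f$ such that $(\bar z,j^kg_f(\bar z))\notin Z$ for all $\bar z\in C$ is open. We check that it is dense.

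Let $P$ be the space of polynomial maps $\R^3\to\R^2$ of degree less than $m(k+1)$. These have arbitrary $k$-jets at any $m$ distinct points, and $\sigma$ is an injective immersion. So for any $f$ and any tuple $\bar z$ of distinct points, the affine map $p\mapsto j^kg_{f+p}(\bar z)$ from $P$ to $\R^{mN_k}$ is onto. The definable set of such pairs $(\bar z,p)$ with $(\bar z,j^kg_{f+p}(\bar z))\in Z$ thus has dimension at most $\dim Z+\dim P-mN_k<\dim P$. Its projection to $P$ has empty interior, as required.

By Baire's theorem, some $g=g_f$ in our ball avoids every such $Z$ at all tuples of distinct real points. For each $Z$ this is a first order statement, so it holds in all models of $T$.
\end{proof}

We fix $g$ for the rest of the paper and view it as a permutation of $M[\ii]$.

\subsection{Transcendence inequalities}

In this subsection, $\delta$ is a $T$-derivation of $M$ with kernel $C$. We compare two estimates for the growth of transcendence degree under differentiation.

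\begin{lemma}\label{lower}
Let $z_1,\ldots,z_m\in M^2$ be distinct, with $\delta z_j\neq0$ for all $j$. The field $E$ generated by the real coordinates of $\delta^lz_j$ and $\delta^l(g(z_j))$, for $j\leq m$ and $l\leq k$, has transcendence degree at least $2m(k+1)$.
\end{lemma}
\begin{proof}
By the chain rule, $\delta^l(g(z_j))$ is the sum of $d^lg_{z_j}(\delta z_j,\ldots,\delta z_j)$ and of a linear combination, with coefficients in $E$, of partial derivatives of lower order. This gives $2m(k+1)$ linear equations over $E$ satisfied by $j^kg(\bar z)$. As $\delta z_j\neq 0$, the equation attached to $j$, $l$ and a component of $g$ involves a derivative of that component at $z_j$ of order exactly $l$. The equations are therefore linearly independent, and $\td(j^kg(\bar z)/E)\leq mN_k-2m(k+1)$. Now apply Proposition \ref{generic}.
\end{proof}

\begin{lemma}\label{upper}
Let $u$ be a finite tuple from $M$ with $\td(u/C)=t$. Then $\td(u,\delta u,\ldots,\delta^ku)\leq tk+O(1)$ as $k\to\infty$. If some entry of $u$ has derivative $1$, the bound improves to $(t-1)k+O(1)$.
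\end{lemma}
\begin{proof}
Let $e\subseteq u$ be a transcendence basis of $u$ over $C$, containing the entry of derivative $1$ if there is one. Let $C_0\subseteq C$ be a finitely generated field such that $u$ is algebraic over $C_0(e)$. Then $\delta^lu$ is algebraic over $C_0(e,\delta e,\ldots,\delta^le)$ for every $l$.
\end{proof}

\begin{cor}\label{ax}
Let $m\geq1$ and let $z_1,\ldots,z_m\in M^2$ be distinct, with $\delta z_j\neq0$ for all $j$. The real coordinates of the $z_j$ and $g(z_j)$ have transcendence degree at least $2m+1$ over $C$.
\end{cor}
\begin{proof}
Call this degree $t$. Rescaling $\delta$, we may assume that a real coordinate of $z_1$ has derivative $1$. The two lemmas give $2m(k+1)\leq(t-1)k+O(1)$.
\end{proof}

The next lemma says that the Schanuel property survives if $g$ is modified by boundedly many differentiations.

\begin{lemma}\label{schanuel}
Let $x_j,y_j,w_j\in M[\ii]$ for $j\leq n$, with the $w_j$ distinct. Assume that each $j$ satisfies one of the following:
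\begin{enumerate}
\item[(a)] $\delta w_j=0$, $x_j=w_j$ and $y_j=g(w_j)$;
\item[(b)] $\delta w_j\neq0$, and both $\delta^2w_j$ and $g(w_j)$ are $\mathbb Z$-linear combinations of the $\delta^lx_j$ and $\delta^ly_j$ with $l\leq4$.
\end{enumerate}
Then $\td(x_1,y_1,\ldots,x_n,y_n)\geq n$.
\end{lemma}
\begin{proof}
Say there are $n_0$ indices of the first kind and $n_1$ of the second. Let $F$ be the field generated by the pairs $(x_j,y_j)$ of the first kind. Proposition \ref{generic} with $k=0$ gives $2\td(F)\geq2n_0$.

Let $t$ be the transcendence degree over $F$ of the pairs of the second kind, and let $u$ list their real coordinates. Since $F\subseteq C[\ii]$, we have $\td(u/C)\leq2t$. The field $E$ which Lemma \ref{lower} attaches to the $w_j$ of the second kind is contained in the field generated by $u,\ldots,\delta^{k+4}u$ and the real coordinates of those $w_j$ and $\delta w_j$. So $2n_1(k+1)\leq2tk+O(1)$ by Lemma \ref{upper}, and $t\geq n_1$.
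\end{proof}

\section{Transversals}

Throughout this section, $M\models T$, $K=M[\ii]$, and $p=(x_j,y_j)_{j\leq n}$ is rotund over $K$.

A \emph{transversal} $B=(B_j)_{j\leq n}$ is a choice of one of the two positions in each pair. We also write $B_j$ for the chosen entry. By Rado's theorem on independent transversals (see \cite{Ox}), rotundity implies that some transversal is algebraically independent over $K$. Fix a tuple $X$ of entries of $p$ which completes it to a transcendence basis of $K(p)$ over $K$.

\begin{defi}
A transversal $B$ is \emph{basic} if $(X,B)$ is a transcendence basis of $K(p)$ over $K$. A set $I$ of indices \emph{determines} a basic transversal $B$ if no other basic transversal agrees with $B$ on $I$.
\end{defi}

Assume that $I$ determines $B$, and let $J$ be the complement of $I$. For $j\in J$, let $t_j=B_j$ and let $s_j$ be the other entry of the $j$-th pair.

\begin{lemma}[Triangularity]\label{triangular}
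The set $J$ can be ordered so that each $s_j$ is algebraic over $K(X,B_I,(t_l)_{l<j})$.
\end{lemma}
\begin{proof}
Express each $ds_j$ in the basis $(dX,dB)$ of $\Omega_{K(p)/K}$, and let $m_{jl}$ be the coefficient of $dt_l$. Draw an arrow from $j$ to $l$ if $m_{jl}\neq0$.

Suppose there is a directed cycle, possibly a loop, and let $S$ be the vertex set of a shortest one. The only arrows inside $S$ are those of the cycle, so the matrix $(m_{jl})_{j,l\in S}$ is invertible. Replacing $t_j$ by $s_j$ for $j\in S$ then gives another basic transversal which agrees with $B$ on $I$. This is impossible.

We can thus order $J$ so that all arrows point downwards. The lemma follows, since in characteristic zero linear dependence of differentials is equivalent to algebraic dependence.
\end{proof}

We use this order to solve the equations $y_j=g(x_j)$, $j\in J$, one at a time.

\begin{prop}\label{solve}
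Assume that $(x_j)_{j\leq n}$ is free over $K$. Assume also that either $(y_j)_{j\leq n}$ is free over $K$, or $t_j=y_j$ for all $j\in J$. Then there are $N\succeq M$ and a $K$-embedding of $K(p)$ in $N[\ii]$ under which:
\begin{enumerate}
\item the real coordinates of $(X,B_I)$ form a basis of $N$ over $M$;
\item $y_j=g(x_j)$ for all $j\in J$;
\item if $z\in N[\ii]\setminus K$ and both $z$ and $g(z)$ are algebraic over $K(p)$, then $z=x_j$ for some $j\in J$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N=M\gen u$, where $u$ is independent over $M$ and twice as long as $(X,B_I)$. Identify $(X,B_I)$ with the tuple whose real coordinates are $u$.

\medskip\noindent
\underline{Claim}: Let $z_1,\ldots,z_m\in N[\ii]\setminus K$ be distinct, and let $v_1,\ldots,v_r\in N[\ii]$. If all $z_j$ and $g(z_j)$ are algebraic over $K(X,B_I,v_1,\ldots,v_r)$, then $r\geq m$.

\smallskip\noindent
\emph{Proof}: We may assume $m\geq1$. Each $z_j$ has a real coordinate outside $M$, whose vector of coefficients in (\ref{chain}) is non-zero. Take a rational vector $\lambda$ orthogonal to none of these vectors. Let $D$ be the $T$-derivation of $N$ which vanishes on $M$ and has $Du=\lambda$. Then $Dz_j\neq0$ for all $j$. The kernel $C$ of $D$ contains $M$ and $\mu\cdot u$ for every rational $\mu$ orthogonal to $\lambda$, so $\td(u/C)\leq1$. The real coordinates of the $z_j$ and $g(z_j)$ therefore have transcendence degree at most $1+2r$ over $C$. Corollary \ref{ax} gives $2m+1\leq1+2r$.

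\medskip
Renumber so that $J=\{1,\ldots,|J|\}$, in the order of Lemma \ref{triangular}. Suppose that we have embedded the algebraic closure $F$ of $K(X,B_I,t_1,\ldots,t_{l-1})$ in $N[\ii]$, with $y_j=g(x_j)$ for $j<l$. Note that $s_l\in F$.

If $s_l=x_l$, put $z=x_l$ and $v=g(z)$. If $s_l=y_l$, put $z=v=g^{-1}(y_l)$. In both cases the freeness hypotheses show that $x_1,\ldots,x_{l-1},z$ are distinct and lie outside $K$. If $v$ were in $F$, the claim would fail with $m=l$ and $r=l-1$. So $v$ is transcendental over $F$, and we extend the embedding by sending $t_l$ to $v$.

This gives (1) and (2). Point (3) is the claim with $m=|J|+1$ and $r=|J|$.
\end{proof}

\begin{lemma}[Change of basis]\label{change}
In Proposition \ref{solve}, let $B'$ be a basic transversal which agrees with $B$ on $J$. Then the real coordinates of $(X,B'_I)$ also form a basis of $N$ over $M$.
\end{lemma}
\begin{proof}
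Their number is the dimension of $N$ over $M$. If they are not a basis, some non-zero $T$-derivation $D$ of $N$ vanishes on them and on $M$. Let $C$ be its kernel and $S=\{j\in J:Dx_j\neq0\}$.

For $j\in J\setminus S$, both $x_j$ and $y_j=g(x_j)$ lie in $C[\ii]$. Since $B'$ is basic, $p$ is algebraic over $C[\ii]((t_j)_{j\in S})$. If $S$ is empty, then $D$ vanishes on $p$ and hence on $N$, a contradiction. Otherwise, the real coordinates of the $x_j$ and $g(x_j)$ for $j\in S$ have transcendence degree at most $2|S|$ over $C$. This contradicts Corollary \ref{ax}.
\end{proof}

\section{The fusion}

\subsection{Marks}

We will modify $g$ at the points indexed by $I$, and must leave it unchanged at those indexed by $J$. The following device tells them apart.

\begin{defi}
Let $\delta,\delta'$ be $T$-derivations. An element $z=v+\ii v'$ is \emph{$(\delta,\delta')$-marked} if $\delta v\neq0$ and
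\[\delta'v=(\delta v)^4+v\,(\delta v)^2+v'\,\delta v.\]
\end{defi}

\begin{lemma}\label{marks}
Let $M\preceq N\preceq N'$, and let $\delta,\delta'$ be $T$-derivations of $N'$ which map $M$ into itself. Let $u$ be a finite basis of $N$ over $M$ such that $\delta u$ is algebraically independent over $N$. Suppose that $u$ lists, among its entries, the real coordinates of marked elements $a_1,\ldots,a_r$. Suppose also that $\delta'$ vanishes on all entries of $u$ other than the $\re a_l$. Then $a_1,\ldots,a_r$ are the only marked elements of $N[\ii]\setminus M[\ii]$.
\end{lemma}
\begin{proof}
Number $u$ so that $u_l=\re a_l$ for $l\leq r$, and put $\xi=\delta u$. Let $z=v+\ii v'\in N[\ii]$ be marked. If $v\in M$, the defining equation gives $v'\in M$. So assume that $v\notin M$. By (\ref{chain}),
\[\delta v=\tau+\sum_lc_l\xi_l,\qquad \delta'v=\tau'+\sum_{l\leq r}c_l\big(\xi_l^4+(\re a_l)\xi_l^2+(\im a_l)\xi_l\big),\]
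with $\tau,\tau',c_l\in N$ and the $c_l$ not all zero. The equation saying that $z$ is marked is now an identity of polynomials in $\xi$ over $N$.

In degree $4$ it reads $\sum_{l\leq r}c_l\xi_l^4=(\sum_lc_l\xi_l)^4$. Hence exactly one $c_l$ is non-zero, its index is at most $r$, and $c_l=1$. Degree $3$ then gives $\tau=0$. Degrees $2$ and $1$ give $v=\re a_l$ and $v'=\im a_l$.
\end{proof}

\subsection{A generic bijection}

In a model $M$ of $T^4$, let $A$ be the set of $(\delta_1,\delta_3)$-marked elements of $M[\ii]$ and $A'$ the set of $(\delta_1,\delta_4)$-marked ones. Call $(a,b)$ a \emph{link} if
\[a\in A\setminus A',\qquad b\in A'\setminus A,\qquad b=\delta_1^2a,\qquad a=\delta_2b.\]
Each end of a link determines the other, and no element can be both a first end and a second end. Distinct links are therefore disjoint. Let $\iota$ be the involution which exchanges the two ends of each link and fixes all other points. We set
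\[h=g\circ\iota.\]
This is a permutation of $M[\ii]$, defined by a quantifier-free formula.

\begin{thm}\label{bijection}
Let $M\models T^4_*$ and $K=M[\ii]$. Then $h$ has the Schanuel property. It meets every rotund $p=(x_j,y_j)_{j\leq n}$ such that $(x_j)_{j\leq n}$ and $(y_j)_{j\leq n}$ are both free over $K$.
\end{thm}
\begin{proof}
Let $x_1,\ldots,x_n\in K$ be distinct. We apply Lemma \ref{schanuel} with $\delta=\delta_1$, $w_j=\iota(x_j)$ and $y_j=g(w_j)$. If $x_j$ lies in no link, then $w_j=x_j$ and one of (a), (b) holds. Otherwise $w_j$ is marked, so $\delta_1w_j\neq0$, and $\delta_1^2w_j$ equals $\delta_1^4x_j$ or $x_j$. Then (b) holds. This proves the Schanuel property.

Now let $p$ be as in the statement. As $M$ is existentially closed, it suffices to embed $K(p)$ over $K$ in $N'[\ii]$, for some extension $N'\models T^4$ of $M$, so that $y_j=h(x_j)$ for all $j$.

\medskip\noindent
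\underline{Step 1}: Two bases

\smallskip\noindent
Choose basic transversals $B,B'$ which differ at as many indices as possible. Let $I$ be the set of those indices and $J$ its complement. Then $I$ determines $B$, since another basic transversal agreeing with $B$ on $I$ would differ from $B'$ on a larger set. Take $N$ and the embedding given by Proposition \ref{solve}.

For $j\in I$, put $w_j=g^{-1}(y_j)$. Let $(a_j,b_j)$ be $(x_j,w_j)$ if $B$ chooses the first position at $j$, and $(w_j,x_j)$ otherwise. Let $u$ list the real coordinates of $(X,(a_j)_{j\in I})$, and $u'$ those of $(X,(b_j)_{j\in I})$. Since $y_j$ and $w_j$ are interdefinable, Proposition \ref{solve} and Lemma \ref{change} show that both $u$ and $u'$ are bases of $N$ over $M$.

The elements $x_1,\ldots,x_n$ and $(w_j)_{j\in I}$ lie outside $K$ and are pairwise distinct. Indeed, the only equality not excluded by freeness is $x_l=w_j$. It would give $g(x_l)=y_j$, so $l\in J$ by Proposition \ref{solve}(3). Then $y_l=y_j$ with $l\neq j$, which is false.

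\medskip\noindent
\underline{Step 2}: Extending the derivations

\smallskip\noindent
Let $N'=N\gen\xi$, where $\xi$ is independent over $N$ and has the same length as $u$. Both $(u,\xi)$ and $(u',\xi)$ are bases of $N'$ over $M$. We extend the four derivations of $M$ by Fact \ref{fk}(2), giving the value $0$ to every basis element that is not mentioned.
\begin{itemize}
\item On $(u,\xi)$, set $\delta_1u=\xi$, and define $\delta_1$ on $\xi$ so that $\delta_1^2a_j=b_j$ for $j\in I$.
\item On $(u',\xi)$, set $\delta_2b_j=a_j$ for $j\in I$.
\item On $(u,\xi)$, define $\delta_3(\re a_j)$ so that $a_j$ is $(\delta_1,\delta_3)$-marked.
\item On $(u',\xi)$, define $\delta_4(\re b_j)$ so that $b_j$ is $(\delta_1,\delta_4)$-marked.
\end{itemize}
The last item needs $\delta_1(\re b_j)\neq0$. By (\ref{chain}) applied to the basis $u'$, the tuple $\xi=\delta_1u$ lies in the field $N(\delta_1u')$. So $\delta_1u'$, which has the same length, is algebraically independent over $N$.

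\medskip\noindent
\underline{Step 3}: Conclusion

\smallskip\noindent
Lemma \ref{marks} applies to both kinds of marks. Inside $N[\ii]\setminus K$, the set $A$ consists of the $a_j$ and the set $A'$ of the $b_j$. By the distinctness shown in Step 1, each $(a_j,b_j)$ is a link, and no $x_j$ with $j\in J$ lies in a link. Hence $h(x_j)=g(w_j)=y_j$ for $j\in I$, and $h(x_j)=g(x_j)=y_j$ for $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\models T^4_*$. Equip $K=M[\ii]$ with its own field structure, and with a second one obtained by pulling the first back along $h$. Both are definable in $M$, which is distal by Proposition \ref{qe}.

We check the conditions of Fact \ref{axfusion}. For a finite $F\subseteq K$,
\[\td_1(F)+\td_2(F)=\td(F)+\td(h(F))\geq\td(F\cup h(F))\geq|F|.\]
Given $V_1$ and $V_2$, the product $V_1\times h(V_2)$ is an irreducible variety for the first structure. Its generic point is rotund, and both of its halves are free over $K$. So $h$ meets it, which gives the second condition.
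\end{proof}

\section{Two other constructions}

\subsection{Generic functions}

Here we do not need a bijection, so one pointer is enough. On the other hand, the values $y_j$ may now repeat or lie in $K$.

\begin{proof}[Proof of Theorem \ref{function}]
Let $M\models T^3_*$ and $K=M[\ii]$. Define
\[H(x)=\begin{cases}g(x)+\delta_2x&\text{if $x$ is $(\delta_1,\delta_3)$-marked,}\\ g(x)&\text{otherwise.}\end{cases}\]
Lemma \ref{schanuel}, with $\delta=\delta_2$ and $w_j=x_j$, gives the Schanuel property.

Let $p=(x_j,y_j)_{j\leq n}$ be rotund, with $(x_j)_{j\leq n}$ free over $K$. Take a basic transversal $B$ which chooses the first position as often as possible, and let $I$ be the set of indices where it does. By maximality, $I$ determines $B$. We have $t_j=y_j$ for $j\notin I$, so Proposition \ref{solve} applies. Let $N$ be as given there, and let $u$ list the real coordinates of $(X,x_I)$.

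Form $N'=N\gen\xi$ as before. Extend the derivations so that $\delta_1u=\xi$ and, for $j\in I$, the element $x_j$ is marked and $\delta_2x_j=y_j-g(x_j)$. All remaining values on the basis $(u,\xi)$ are $0$. By Lemma \ref{marks}, no $x_j$ with $j\notin I$ is marked. Thus $H(x_j)=y_j$ for all $j$.

By existential closedness, $H$ meets $p$. We conclude by Fact \ref{axfunction} and Proposition \ref{qe}.
\end{proof}

\subsection{The bicoloured field}

In this last case, the map $g$ can be replaced by an algebraic differential equation. This is what gives a stable expansion.

Let $\mathrm{DF}_2$ be the theory of existentially closed fields of characteristic zero with two derivations, not required to commute. By \cite{MS} (see also \cite{FT}), this theory exists and is stable. Furthermore, two algebraically closed differential subfields are independent over a common algebraically closed differential subfield exactly when they are algebraically independent over it. Thus $\mathrm{DF}_2$ is one-based relative to the theory of algebraically closed fields, in the sense of \cite{BMW}, with algebraic closure as the closure operator.

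\begin{fact}[Rosenlicht \cite{Ro}; see \cite{Ma}]\label{rosenlicht}
In a differential field, distinct solutions of $\delta x=x^3-x^2$ other than $0$ and $1$ are algebraically independent over $\Q$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{black}]
Let $K\models\mathrm{DF}_2$. For $l=1,2$, let $P_l$ be the set of $x\neq0,1$ with $\delta_lx=x^3-x^2$, and put $P=P_1\cup P_2$. We check the conditions of Fact \ref{axblack}.

At least half of any finite subset of $P$ lies in a single $P_l$, so the first condition follows from Fact \ref{rosenlicht}. Let $x$ be as in the second condition. By Edmonds' matroid partition theorem (see \cite{Ox}), its entries split into two sets, each algebraically independent over $K$. Extend $\delta_l$ to $K(x)$ so that the members of the $l$-th set solve the equation. Existential closedness gives the required density. So $\mathrm{DF}_2$ expands the bicoloured field.

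It remains to see that $\mathrm{DF}_2$ has a distal expansion. Let $M\models T^2_*$ and $K=M[\ii]$. Let $K'$ be an extension of $K$ with two derivations, and $e$ a transcendence basis of $K'$ over $K$. Embed $K'$ in $M\gen u[\ii]$ so that the real coordinates $u$ of $e$ are independent over $M$. Extend the two $T$-derivations of $M$ so that they take the given values on $e$. They then agree with the given derivations on all of $K'$. As $M$ is existentially closed, $K$ is existentially closed in $K'$. Hence $K\models\mathrm{DF}_2$.
\end{proof}

\end{document}
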